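\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Necessary and sufficient matching conditions for wave equations with sources and prescribed radiation fields}
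\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which radiation fields can be prescribed for the wave equation on $\R^{3+1}$ with a source that decays like $r^{-2}$ along outgoing light cones. Lindblad and Schlue constructed such solutions under decay assumptions on the source and the radiation field, together with a compatibility condition. We show that a solution exists if and only if the logarithmic coefficient solves its transport equation and the radiation field satisfies one matching condition at time-like infinity. No rate of decay is needed, nothing is required towards space-like infinity, and the solution is unique among all smooth solutions. We then construct solutions of quadratic semilinear systems from large solutions of the asymptotic system with the critical decay $1/\langle t-r\rangle$. For weak null systems of triangular form we obtain a bijection between scattering data and solutions near infinity. For the coupled semilinear model of Einstein's equations the same matching condition is necessary and sufficient.
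\end{abstract}

\tableofcontents

\section{Introduction}

Consider the equation
\begin{equation}\label{eq:wave}
\Box\phi+F=0,\qquad \Box=-\pa_t^2+\triangle_x,
\end{equation}
on $\R^{3+1}$. We write $x=r\omega$, $u=t-r$, $v=t+r$ and $\ju=(1+u^2)^{1/2}$. If the source and the Cauchy data decay rapidly, then $r\phi$ converges along the outgoing light cones to Friedlander's radiation field \cite{F80}. Nonlinearities satisfying the weak null condition \cite{LR03} generate sources of size $r^{-2}$ near the light cone, and for these $r\phi$ diverges logarithmically \cite{L17}. We say that $\phi$ has the \emph{radiation fields} $(\cF_{01},\cF_0)$ if, for every $u\in\R$,
\begin{equation}\label{eq:rad}
r\phi(u+r,r\omega)-\cF_{01}(u,\omega)\ln\frac{2r}{\ju}\longrightarrow \cF_0(u,\omega)\qquad(r\to\infty).
\end{equation}
Here and below, limits of functions on the sphere are taken in $C^\infty(\Sp)$. The limit $u\to+\infty$ leads along null infinity to time-like infinity, and $u\to-\infty$ leads to space-like infinity.

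Lindblad and Schlue \cite{LS25}, whose variable $q$ is our $-u$, asked which part of these data can be chosen freely, and gave sufficient conditions for a solution to exist. In this paper we find conditions that are necessary and sufficient.

\subsection{Scattering problems with sources in the wave zone.}

\subsubsection{Quadratic source terms.}
Let $\chi=\chi(\ju/r)$, where $\chi(y)$ is smooth, equal to $1$ for $y\le 1/4$ and to $0$ for $y\ge1/2$. The main equation of \cite{LS25} is
\begin{equation}\label{eq:n}
\Box\phi+\chi\,\frac{n(u,\omega)}{r^2}=0 .
\end{equation}
For $N\in C^\infty(\Sp)$ put
\begin{equation}\label{eq:PsiL}
\Psi[N](t,x)=\frac1{2\pi}\int_{\Sp}\frac{N(\sigma)\,\ud S(\sigma)}{t-x\cdot\sigma},\qquad
\cL N(\omega)=\frac1{2\pi}\int_{\Sp}\frac{N(\sigma)-N(\omega)}{1-\omega\cdot\sigma}\,\ud S(\sigma).
\end{equation}
The function $\Psi[N]$ solves the wave equation in $t>r$ and is homogeneous of degree $-1$. Close to the cone,
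\begin{equation}\label{eq:Psiexp}
r\Psi[N]=N\ln\frac{2r}{u}+\cL N+o(1)\qquad(u/r\to0).
\end{equation}

Theorem~1.1 of \cite{LS25} assumes $n=O(\ju^{-2-2\gamma})$ with $1/2\le\gamma<1$. It produces a solution with $\cF_{01}=\frac12\int_{-\infty}^u n\,\ud u'$ and
\begin{equation}\label{eq:LS}
\cF_0=\Big(\cL N_{01}-M_0\frac{u}{\ju^2}\Big)\chi_{u>0}+\mathcal H_0,\qquad
\mathcal H_0=O(\ju^{-2}),\qquad \int_\R\mathcal H_0\,\ud u=\mathcal P .
\end{equation}
Here $N_{01}=\cF_{01}(+\infty,\cdot)$, the functions $M_0(\omega)$ and $\mathcal P(\omega)$ are determined by $n$, and $\chi_{u>0}$ is a smooth cutoff. The bounds are also assumed for all derivatives $(\ju\pa_u)^j\pa_\omega^\alpha$. Of the requirements in \eqref{eq:LS} only the limit $\cL N_{01}$ is needed, and it is forced.

\begin{theorem}[Scattering solutions with quadratic source terms]\label{thm:n}
Let $n,\cF_{01},\cF_0\in C^\infty(\R\times\Sp)$, and suppose that $\int_0^u n\,\ud u'$ converges as $u\to+\infty$. Then \eqref{eq:n} has a smooth solution on $\R^{3+1}$ with the radiation fields $(\cF_{01},\cF_0)$ if and only if
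\begin{equation}\label{eq:match}
2\pa_u\cF_{01}=n\qquad\text{and}\qquad
\lim_{u\to+\infty}\cF_0=\cL N_{01},\quad\text{where } N_{01}=\lim_{u\to+\infty}\cF_{01}.
\end{equation}
The solution is unique among all smooth solutions. It satisfies
\begin{equation}\label{eq:interior}
r\big(\phi-\Psi[\cF_{01}(u,\cdot)]\big)(u+r,r\omega)\longrightarrow0\qquad(u\to+\infty),
\end{equation}
uniformly in $r>0$. In particular $t(\phi-\Psi[N_{01}])\to0$ along the rays on which $r/t\in(0,1)$ is fixed.
\end{theorem}

No rates are assumed, and $n$, $\cF_{01}$ and $\cF_0$ may grow arbitrarily as $u\to-\infty$. No growth condition is imposed on $\phi$. The interior asymptotics are a consequence of the data at null infinity and cannot be chosen separately.

\subsubsection{General source terms.}
The remaining assumption on $n$ serves only to evaluate a limit, and it can be dropped. Let $F\in C^\infty(\R^{3+1})$. Suppose that for some $n\in C^\infty(\R\times\Sp)$, some $0<\delta\le1$, and all $j,\alpha$,
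\begin{equation}\label{eq:H}
\pa_u^j\pa_\omega^\alpha\big(r^2F(u+r,r\omega)-n(u,\omega)\big)=O(r^{-\delta})\qquad(r\to\infty),
\end{equation}
locally uniformly in $u$. This places no restriction on $F$ along time-like or space-like rays. For $u>0$ define
\begin{equation}\label{eq:R}
\cR[F](u,\omega)=\lim_{R\to\infty}\bigg(\frac1{4\pi}\int_{\substack{|x|\le R\\ |x|-x\cdot\omega\le u}}F(u+x\cdot\omega,x)\,\ud x-\frac12\ln\frac{2R}{\ju}\int_0^u n(u',\omega)\,\ud u'\bigg).
\end{equation}
This is a renormalised integral of $F$ over the part of the null plane $t-x\cdot\omega=u$ that lies inside the light cone. We shall see that the limit exists.

\begin{theorem}[Scattering solutions with general source terms]\label{thm:F}
Let $F$ satisfy \eqref{eq:H}, and let $\cF_{01},\cF_0\in C^\infty(\R\times\Sp)$. Then \eqref{eq:wave} has a smooth solution on $\R^{3+1}$ with the radiation fields $(\cF_{01},\cF_0)$ if and only if
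\begin{equation}\label{eq:matchF}
2\pa_u\cF_{01}=n\qquad\text{and}\qquad
\lim_{u\to+\infty}\big(\cF_0-\cR[F]\big)=\cL\big[\cF_{01}(0,\cdot)\big].
\end{equation}
The solution is unique among all smooth solutions, even if \eqref{eq:rad} is only required in the sense of distributions on $\Sp$.
\end{theorem}

Uniqueness fails if \eqref{eq:rad} is only required pointwise; see Remark~\ref{rem:pointwise}. For $G\in C^\infty(\R\times\Sp)$ let
\begin{equation}\label{eq:W}
\cW[G](t,x)=-\frac1{2\pi}\int_{\Sp}(\pa_uG)(t-x\cdot\sigma,\sigma)\,\ud S(\sigma),
\end{equation}
which is a smooth solution of $\Box\phi=0$. The following corollary contains the existence statements of Theorems~1.2 and~1.5 in \cite{LS25}.

\begin{cor}[Cubic source terms and the homogeneous equation]\label{cor:m}
Let $m,\cF_{01},\cF_0\in C^\infty(\R\times\Sp)$, with $m\to0$ as $u\to+\infty$. The equation $\Box\phi+\chi m/r^3=0$ has a smooth solution with the radiation fields $(\cF_{01},\cF_0)$ if and only if $\cF_{01}=N(\omega)$ is independent of $u$ and $\cF_0\to\cL N$ as $u\to+\infty$. The solution is unique, and for $m=0$ it is $\cW[\cF_0-N\ln\ju]$.
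\end{cor}

\subsubsection{Compatibility condition.}
The integral condition in \eqref{eq:LS} plays no role for existence. It controls the decay of the Cauchy data. If $\cF_0$ is changed by a function $G=O(\ju^{-2})$, the Cauchy data change by terms of size $(r^{-2},r^{-3})$. These terms vanish exactly when $\int G\,\ud u$ is independent of $\omega$; see Proposition~\ref{prop:comp}. This is the first of the moment conditions for the Radon transform \cite{He99}.

\subsection{Scattering problems for semilinear equations.}\label{sec:semi}

The motivation for \eqref{eq:n} comes from systems
\begin{equation}\label{eq:system}
\Box\Phi+B(\pa\Phi,\pa\Phi)=0,
\end{equation}
where $\Phi$ takes values in $\R^d$ and $B$ is a symmetric bilinear map with constant coefficients. Put $\hat\omega=(1,-\omega)$ and $b_\omega(X,Y)=B(X\otimes\hat\omega,Y\otimes\hat\omega)$ for $X,Y\in\R^d$. H\"ormander's asymptotic system \cite{H97} for $V(s,u,\omega)\approx r\pa_t\Phi$ is
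\begin{equation}\label{eq:asym}
2\pa_sV=b_\omega(V,V),\qquad s=\ln r .
\end{equation}
We call a smooth solution of \eqref{eq:asym} on $[0,\infty)\times\R\times\Sp$ \emph{admissible} if the following three conditions hold, with constants that are uniform in $(s,u,\omega)$ and may be large.
\begin{itemize}
\item[(A1)] $|(\ju\pa_u)^j\pa_\omega^\alpha V|\le C_{j,\alpha,\epsilon}\,e^{\epsilon s}\ju^{-1+\epsilon}$ for all $j,\alpha$ and all $\epsilon>0$.
\item[(A2)] There is $\lambda\in[0,1)$ such that all solutions of the linearised system $\pa_sW=b_\omega(V,W)$ satisfy $|W(s)|\le C_\epsilon e^{\epsilon s'+\lambda(s'-s)}|W(s')|$ for $0\le s\le s'$ and all $\epsilon>0$.
\item[(A3)] There are $\kappa_1,\dots,\kappa_d\in[0,1/4]$ such that $|b^i_\omega(V,\mathbf e_j)|\le Ce^{(\kappa_j-\kappa_i)s}$, where $\mathbf e_j$ is the standard basis of $\R^d$.
\end{itemize}
Condition (A3) holds with $\kappa_i=0$ whenever $V$ is bounded. The decay $\ju^{-1}$ in (A1) is that of $r\pa_t\Psi[N]$, so the interior homogeneous solutions are included.

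Let $Z$ stand for any of the translations, the rotations and boosts $\Omega_{\alpha\beta}$, and the scaling field $S$. On a subset of $\{t\ge1\}$ we write
\[
f=\cO(g)\qquad\text{if}\qquad |Z^If|\le C_{I,\epsilon}\,v^\epsilon g\quad\text{for all $I$ and all $\epsilon>0$}.
\]
The \emph{wave zone} is $\cD=\{\ju\le r/2\}$. In it $1\le r/2\le t\le 3r/2$.

\begin{theorem}[Scattering solutions for semilinear systems]\label{thm:semi}
Let $V$ be admissible. Then there are $T\ge1$ and a smooth solution $\Phi$ of \eqref{eq:system} on $\{t\ge T\}$ such that
\begin{equation}\label{eq:scatter}
\Phi=\cO(v^{-1}),\qquad\text{and}\qquad r\pa_t\Phi=V(\ln r,u,\omega)+\cO(v^{-1})\quad\text{in }\cD .
\end{equation}
Two solutions with these properties agree where both are defined.
\end{theorem}

Let $\cS$ be the space of smooth $\R^d$-valued functions $V_0(u,\omega)$ with $|(\ju\pa_u)^j\pa^\alpha_\omega V_0|\les\ju^{-1+\epsilon}$ for all $j,\alpha$ and all $\epsilon>0$. For $\Box\phi=(\pa_t\phi)^2$, for example, $V=V_0/(1+sV_0/2)$ is admissible for every $V_0\in\cS$ with $V_0\ge0$.

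\subsubsection{Weak null condition.}
We call \eqref{eq:system} \emph{triangular} if $b^i_\omega(X,Y)$ depends only on the components $X^j,Y^j$ with $j<i$. Null forms do not contribute to $b_\omega$, so they may couple the components in any way. We say that the system has \emph{two steps} if $\Phi=(\psi,\varphi)$, the $\psi$-components of $b_\omega$ vanish, and $b_\omega(X,Y)$ depends only on the $\psi$-components of $X$ and $Y$. This covers
\begin{equation}\label{eq:model}
\Box\psi=Q_1(\pa\Phi,\pa\Phi),\qquad \Box\varphi=(\pa_t\psi)^2+Q_2(\pa\Phi,\pa\Phi)
\end{equation}
for arbitrary null forms $Q_1,Q_2$. Systems of this form are the semilinear models of Einstein's equations in \cite{LS23,DMMY26}.

\begin{theorem}[Scattering with the weak null condition]\label{thm:tri}
Suppose that \eqref{eq:system} is triangular.
\begin{itemize}
\item[(i)] For every $V_0\in\cS$, the solution of \eqref{eq:asym} with $V|_{s=0}=V_0$ is admissible. The resulting map $V_0\mapsto\Phi$ is a bijection from $\cS$ onto the set of solutions $\Phi=\cO(v^{-1})$ defined for large $t$, where solutions that agree for large $t$ are identified.
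\item[(ii)] Suppose that the system has two steps. Let $\cF_{01},\cF_0$ be $\R^d$-valued and bounded, together with all derivatives $(\ju\pa_u)^j\pa_\omega^\alpha$. Put $\cV=\pa_u\cF_0-u\ju^{-2}\cF_{01}$. Then a solution $\Phi=\cO(v^{-1})$ with the radiation fields $(\cF_{01},\cF_0)$ exists for large $t$ if and only if \eqref{eq:match} holds with $n=b_\omega(\cV,\cV)$. It is unique in this class.
\end{itemize}
\end{theorem}

These two theorems concern large times, and large solutions need not extend back to $t=0$; for small data see Remark~\ref{rem:small}. We do not treat every system with the weak null condition, since we do not know whether (A2) and (A3) can be removed.

\subsection{Further comments on related problems.}

\subsubsection{Linear equations.}
For localised solutions the representation \eqref{eq:W} is due to Blagoveshchenskii \cite{B71} and to Moses and Prosser \cite{MP90}. The finite energy theory is in \cite{F80}. The formula for sources on a light cone and the solutions $\Psi[N]$ come from Lindblad's work \cite{L17}. The matching of $\cF_0$ to $\cL N_{01}$ was identified in \cite{LS25}. It is also observed there that the compatibility condition can be traded for non-trivial exterior asymptotics. By superposition with \cite[Theorem~1.1]{LS23}, one may moreover add to \eqref{eq:LS} a radiation field that decays like $\ju^{-\gamma}$, $\gamma>1/2$, at both ends. A conormal solvability result near time-like infinity, with the same threshold, is \cite[Proposition~5.2]{AK26}. Kadar and Kehrberger \cite{KK25} study scattering and polyhomogeneity near space-like infinity.

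What is new in Theorems~\ref{thm:n} and~\ref{thm:F} is the removal of all rates and of all conditions at space-like infinity, together with necessity and uniqueness in the absence of growth assumptions. Under its stronger hypotheses, \cite{LS25} also describes the solution to second order, and by uniqueness that description applies to our solution.

\subsubsection{Nonlinear equations.}
In \cite{LS23} the backward problem is solved for small data under the null condition, and for the case of \eqref{eq:model} in which $\varphi$ does not enter the equation for $\psi$. Interior homogeneous asymptotics also occur in the backward constructions for the Maxwell--Klein--Gordon and wave--Klein--Gordon systems \cite{H21,CL23}. The forward asymptotics of a coupled system of the form \eqref{eq:model} are obtained in \cite{DMMY26}.

The result closest to Theorem~\ref{thm:semi} is due to Yu \cite{Y22}. He constructs solutions of general quasilinear systems from small, bounded profiles that decay like $\ju^{-\gamma}$, with $\gamma>2$ in the interior and $\gamma>1$ in the exterior, and he asks whether $\gamma>1$ suffices in the interior. Theorem~\ref{thm:semi} reaches $\gamma=1$, allows large and unbounded profiles, and gives uniqueness. It is however semilinear, and (A1) excludes the growth like a small power of $r$ that \cite{Y22} permits. Neither theorem contains the other.

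Our proof follows the familiar scheme of a high order approximate solution and a weighted backward energy estimate. It uses Alinhac's ghost weight \cite{A01}, and it gives different weights to different components, in the spirit of Keir's hierarchies \cite{K18}.

\subsection{Structure of the paper.}
In Section~\ref{sec:rep} we express a solution inside a light cone through the source and its values on the cone, and pass to null infinity in this formula. Section~\ref{sec:hom} treats the homogeneous equation. Theorems~\ref{thm:n} and~\ref{thm:F} and Corollary~\ref{cor:m} are proved in Section~\ref{sec:match}. In Section~\ref{sec:approx} we construct asymptotic solutions of \eqref{eq:system}, and in Section~\ref{sec:rem} we estimate the remainder and prove Theorem~\ref{thm:semi}. Theorem~\ref{thm:tri} is proved in Section~\ref{sec:tri}. Appendix~\ref{app} contains the pointwise estimates for the linear equation.

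\section{Solutions in the interior of a light cone and their expansion at null infinity}\label{sec:rep}

In this section we show that an expansion \eqref{eq:rad} on one cone propagates to all later cones, and we compute the radiation fields there.

\subsection{Spherical integrals.}
For a function $h$ on $\Sp$, let $h_\ell$ be its projection to the spherical harmonics of degree $\ell$, and put $\|h\|_k^2=\sum_\ell(1+\ell)^{2k}\|h_\ell\|_{L^2}^2$. These norms define the topology of $C^\infty(\Sp)$. The Funk--Hecke formula states that
\[
\int_{\Sp}K(\omega\cdot\sigma)\,h_\ell(\sigma)\,\ud S(\sigma)=2\pi\, h_\ell(\omega)\int_{-1}^1K(z)P_\ell(z)\,\ud z ,
\]
where $P_\ell$ is the Legendre polynomial. On $[-1,1]$ we have $|P_\ell|\le1$ and $|P_\ell'|\le(1+\ell)^2$. Most formulas below are written for fixed $\ell$. Their coefficients grow at most polynomially in $\ell$, so by Minkowski's inequality they give estimates in $\|\cdot\|_k$ with a fixed loss of derivatives.

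The operator $\cL$ acts in degree $\ell$ as multiplication by $\beta_\ell=\int_{-1}^1\frac{P_\ell(z)-1}{1-z}\,\ud z$. Moreover
\[
r\Psi[N]_\ell=N_\ell\int_{-1}^1\frac{rP_\ell(z)\,\ud z}{u+r(1-z)}
=N_\ell\Big(\ln\frac vu+\int_{-1}^1\frac{P_\ell(z)-1}{u/r+1-z}\,\ud z\Big),
\]
which gives \eqref{eq:Psiexp}.

Define the signed measure $\ud\mu_\ell=P_\ell'(z)\,\ud z+(-1)^\ell\delta_{-1}$ on $[-1,1)$. Integration by parts gives
\begin{equation}\label{eq:ibp}
\int_{-1}^1g'(z)P_\ell(z)\,\ud z=g(1)-\int g\,\ud\mu_\ell,\qquad
\int\ud\mu_\ell=1,\qquad \int\ln\frac{1-z}{2}\,\ud\mu_\ell=\beta_\ell .
\end{equation}
For $g:[-1,1)\to C^\infty(\Sp)$ define $\cT[g]$ by $\cT[g]_\ell=\int g_\ell\,\ud\mu_\ell$. Then
\begin{equation}\label{eq:T}
\|\cT[g]\|_k\le\|g(-1)\|_k+\int_{-1}^1\|g(z)\|_{k+2}\,\ud z .
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $h$ be bounded and continuous on $(0,\infty)$. If $\int h\big(\frac{a}{1-z}\big)\,\ud\mu_\ell(z)=0$ for all $a>0$, then $h=0$.
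\end{lemma}

\begin{proof}
Put $y=(1-z)/2$ and $p(\zeta)=\int y^\zeta\,\ud\mu_\ell$ for $\operatorname{Re}\zeta>-1$. Since $P_\ell'$ is a polynomial of degree $\ell-1$ in $y$, the product $p(\zeta)\prod_{j=1}^\ell(j+\zeta)$ is a polynomial of degree at most $\ell$. By \eqref{eq:ibp} and the orthogonality of $P_\ell$ to polynomials of lower degree, $p(0)=1$ and $p(j)=0$ for $1\le j\le\ell$. Hence
\[
p(\zeta)=\prod_{j=1}^\ell\frac{j-\zeta}{j+\zeta},
\]
which has modulus one on the imaginary axis. Thus the image $\nu$ of $\mu_\ell$ under $z\mapsto\ln y$ is a finite real measure on $\R$ with $|\hat\nu|=1$, and $\nu*\check\nu=\delta_0$, where $\check\nu$ is the reflection of $\nu$. The hypothesis says that the bounded function $\tilde h(\xi)=h(e^\xi)$ satisfies $\tilde h*\nu=0$. Convolving with $\check\nu$ gives $\tilde h=0$.
\end{proof}

\subsection{The representation formula.}
Fix $u$ and $r>0$. For $u'<u$ let
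\[
I(u')=\Big[\frac{u-u'}2,\frac{v-u'}2\Big],\qquad z(u',\rho)=1-\frac{(u-u')(v-u'-2\rho)}{2r\rho}.
\]
The interval $I(u')$ has length $r$, and $z(u',\cdot)$ increases from $-1$ to $1$ on it.

\begin{lemma}\label{lem:rep}
Let $\phi$ be a smooth solution of \eqref{eq:wave} in a neighbourhood of $\{u\ge a\}$. Put $Y(\rho,\omega)=\rho\,\phi(a+\rho,\rho\omega)$ and $f(u',\rho,\omega)=\rho^2F(u'+\rho,\rho\omega)$. Then for $u>a$,
\begin{equation}\label{eq:rep}
r\phi_\ell=\int_{I(a)}\pa_\rho Y_\ell\;P_\ell\big(z(a,\rho)\big)\,\ud\rho
+\frac12\int_a^u\!\int_{I(u')}f_\ell(u',\rho)\,P_\ell\big(z(u',\rho)\big)\frac{\ud\rho}{\rho}\,\ud u' .
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(u,r,\omega)$,
\begin{equation}\label{eq:box}
-r\,\Box\phi=\big(2\pa_u\pa_r-\pa_r^2-r^{-2}\triangle_\omega\big)(r\phi).
\end{equation}
Therefore $-\Box(\phi1_{u>a})=F1_{u>a}+2r^{-1}\pa_\rho Y(r,\omega)\,\delta(u-a)$. There is no term at the vertex, because $\phi$ is bounded and the dimension is four. So $\phi1_{u>a}$ is the convolution of the right hand side with the forward fundamental solution $E_+=\delta(t^2-r^2)1_{t>0}/2\pi$.

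The right hand side is a superposition of measures $w(x)\delta(u-u')$. For these we use the following formula \cite{L17}, \cite[Appendix~A.1]{LS25}. The convolution vanishes for $u<u'$, and for $u>u'$
\[
E_+*\big(w\,\delta(u-u')\big)=\frac1{4\pi}\int_{\Sp}\frac{\rho^2w(\rho\sigma)}{t-u'-x\cdot\sigma}\,\ud S(\sigma),\qquad
\rho=\frac{(u-u')(v-u')}{2(t-u'-x\cdot\sigma)} .
\]
Indeed, $(t-u'-\rho)^2-|x-\rho\sigma|^2=(u-u')(v-u')-2\rho(t-u'-x\cdot\sigma)$ is linear in $\rho$.

The formula for $\rho$ says that $\omega\cdot\sigma=z(u',\rho)$, and $\ud\rho/\rho=r\,\ud z/(t-u'-rz)$. By the Funk--Hecke formula, the component of degree $\ell$ of $r$ times the convolution is
\[
\frac12\int_{I(u')}\rho\,w_\ell(\rho)\,P_\ell\big(z(u',\rho)\big)\,\ud\rho .
\]
This gives \eqref{eq:rep}.
\end{proof}

\subsection{The limit towards null infinity.}

\begin{prop}\label{prop:prop}
In Lemma~\ref{lem:rep}, suppose that $F$ satisfies \eqref{eq:H}. Suppose also that $Y=N\ln2\rho+c+\tilde Y$, where $N,c\in C^\infty(\Sp)$ and $\tilde Y\to0$ as $\rho\to\infty$. Then \eqref{eq:rad} holds locally uniformly in $u>a$, with
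\begin{align}
\cF_{01}(u)&=N+\frac12\int_a^un\,\ud u',\label{eq:F01}\\
\cF_0(u)&=\cL N+N\ln\frac{\ju}{u-a}+\cR_a(u)-\cT\Big[\tilde Y\Big(\frac{u-a}{1-z}\Big)\Big].\label{eq:F0}
\end{align}
Here $\cR_a$ depends only on $F$ and $a$, it vanishes if $F=0$, and $\cR_0=\cR[F]$. Moreover, the first term in \eqref{eq:rep} differs from $r\Psi[N](t-a,x)$ by a function that tends to zero as $u\to+\infty$, uniformly in $r$.
\end{prop}

\begin{proof}
We begin with the first term in \eqref{eq:rep}. The contribution of $N\ln2\rho$ is
\[
N_\ell\int_{I(a)}P_\ell\big(z(a,\rho)\big)\frac{\ud\rho}{\rho}=r\Psi[N]_\ell(t-a,x),
\]
and $c$ does not contribute. By \eqref{eq:ibp}, the contribution of $\tilde Y$ is
\[
\tilde Y\Big(\frac{v-a}2\Big)-\cT\big[\tilde Y(\rho(z))\big],\qquad
\rho(z)=\frac{(u-a)(v-a)}{2\big(u-a+r(1-z)\big)}\ge\frac{u-a}2 .
\]
In view of \eqref{eq:T}, this proves the last assertion. As $r\to\infty$ we have $\rho(z)\to(u-a)/(1-z)$. So \eqref{eq:Psiexp}, \eqref{eq:T} and dominated convergence give the terms in \eqref{eq:F01} and \eqref{eq:F0} that involve $N$ and $\tilde Y$.

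For the second term in \eqref{eq:rep}, let $u$ range over a compact set. Then $\|f(u',\rho)\|_k\les\min(\rho^2,1)$. On $I(u')$,
\[
0\le z(u',\rho)-\Big(1-\frac{u-u'}\rho\Big)=\frac{u-u'}{\rho}\cdot\frac{2\rho-(u-u')}{2r}\le\frac{u-u'}r .
\]
Replacing $z(u',\rho)$ by $1-(u-u')/\rho$, and the upper endpoint of $I(u')$ by $r$, therefore causes an error $O(r^{-1}\ln r)$. By \eqref{eq:H}, the new integrand differs from $n_\ell/\rho$ by $O(\rho^{-1-\delta})$ for large $\rho$. Hence the limit
\begin{equation}\label{eq:Ra}
\cR_a(u)_\ell=\lim_{R\to\infty}\frac12\int_a^u\bigg(\int_{(u-u')/2}^Rf_\ell(u',\rho)P_\ell\Big(1-\frac{u-u'}\rho\Big)\frac{\ud\rho}\rho-n_\ell(u')\ln\frac{2R}{\ju}\bigg)\ud u'
\end{equation}
exists in $C^\infty(\Sp)$, locally uniformly in $u$. This gives the remaining terms in \eqref{eq:F01} and \eqref{eq:F0}.

Finally, put $x=\rho\sigma$ and $u'=u-\rho(1-\omega\cdot\sigma)$ in \eqref{eq:R}. The Funk--Hecke formula turns \eqref{eq:R} into \eqref{eq:Ra} with $a=0$.
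\end{proof}

\section{Radiation fields of solutions to the homogeneous equation}\label{sec:hom}

\subsection{Uniqueness.}

\begin{lemma}\label{lem:unique}
Let $-\infty\le a_0<\infty$, and let $\phi$ be a smooth solution of $\Box\phi=0$ in $\{u>a_0\}$. Suppose that for every $u>a_0$, $r\phi(u+r,r\omega)\to0$ in the sense of distributions on $\Sp$ as $r\to\infty$. Then $\phi=0$.
\end{lemma}

\begin{proof}
Each $\phi_\ell$ is a weighted average of rotations of $\phi$, and hence a smooth solution. Along every cone $r\phi_\ell\to0$ in $C^\infty(\Sp)$. Let $a>a_0$, and apply Proposition~\ref{prop:prop} to $\phi_\ell$ with $N=c=0$. By \eqref{eq:F0},
\[
\int Y_\ell\Big(\frac{u-a}{1-z}\Big)\,\ud\mu_\ell(z)=0\qquad\text{for all }u>a .
\]
The function $Y_\ell$ is continuous on $[0,\infty)$ and tends to zero at infinity, so $Y_\ell=0$ by Lemma~\ref{lem:mellin}. Since $a$ and $\ell$ are arbitrary, $\phi=0$.
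\end{proof}

\begin{remark}\label{rem:pointwise}
Pointwise convergence is not enough. There is a non-constant entire function $h$ that is bounded on every ray from the origin \cite{N76}. It is transcendental, so it takes some value $c$ at three distinct points $a_1,a_2,a_3$. The entire function $g(\zeta)=\zeta(h(\zeta)-c)/\prod_j(\zeta-a_j)$ vanishes at $0$ and is $O(|\zeta|^{-2})$ on every ray. Then $\phi=\operatorname{Re}g(x_1+ix_2)$ is a non-zero solution, and $r\phi(u+r,r\omega)\to0$ for every $u$ and every $\omega$.
\end{remark}

\subsection{Existence.}

\begin{lemma}\label{lem:W}
Let $N\in C^\infty(\Sp)$ and $G\in C^\infty(\R\times\Sp)$, with $G\to0$ as $u\to+\infty$. Then $\cW[G-N\ln\ju]$ has the radiation fields $(N,G+\cL N)$.
\end{lemma}

\begin{proof}
For every smooth $G$, the Funk--Hecke formula and \eqref{eq:ibp} give
\begin{equation}\label{eq:Wmode}
r\cW[G]=G(u)-\cT\big[G(u+r(1-z))\big].
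\end{equation}
If $G\to0$ at $+\infty$, the last term tends to zero as $r\to\infty$, by \eqref{eq:T} and dominated convergence.

Next apply \eqref{eq:Wmode} to $-N\ln\ju$. For fixed $u$,
\[
\int_{-1}^1\Big|\ln\frac{\langle u+r(1-z)\rangle}{r(1-z)}\Big|\,\ud z=\frac1r\int_0^{2r}\Big|\ln\frac{\langle u+y\rangle}{y}\Big|\,\ud y\longrightarrow0 ,
\]
and the integrand on the left also tends to zero at $z=-1$. By \eqref{eq:T} and \eqref{eq:ibp},
\[
r\cW[-N\ln\ju]=-N\ln\ju+\cT\big[N\ln(r(1-z))\big]+o(1)=N\ln\frac{2r}{\ju}+\cL N+o(1).\qedhere
\]
\end{proof}

\subsection{The compatibility condition.}

\begin{prop}\label{prop:comp}
Suppose that $|(\ju\pa_u)^j\pa^\alpha_\omega G|\les\ju^{-2}$ for all $j,\alpha$. Then $r^2\cW[G](0,r\omega)$ and $r^3\pa_t\cW[G](0,r\omega)$ converge as $r\to\infty$. Both limits vanish if and only if $\int_\R G\,\ud u$ is independent of $\omega$.
\end{prop}

\begin{proof}
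We apply \eqref{eq:Wmode} at $t=0$ to $G$ and to $\pa_uG$, and integrate by parts once more in the second case. This gives
\begin{align*}
r^2\cW[G]_\ell&=-\int_{-r}^rG_\ell(y)P_\ell'(-y/r)\,\ud y+O(r^{-1}),\\
r^3\pa_t\cW[G]_\ell&=-\int_{-r}^rG_\ell(y)P_\ell''(-y/r)\,\ud y+O(r^{-1}).
\end{align*}
The limits are $-P_\ell'(0)\int G_\ell\,\ud u$ and $-P_\ell''(0)\int G_\ell\,\ud u$. Both coefficients vanish for $\ell=0$. On the other hand, $P_\ell'(0)\ne0$ for odd $\ell$, and $P_\ell''(0)=-\ell(\ell+1)P_\ell(0)\neq0$ for even $\ell\ge2$.
\end{proof}

\section{Matching of the radiation fields to the source at time-like infinity}\label{sec:match}

\subsection{General sources: proof of Theorem~\ref{thm:F}.}
Uniqueness is Lemma~\ref{lem:unique}.

\emph{Necessity.} Let $\phi$ be a solution with the radiation fields $(\cF_{01},\cF_0)$. Proposition~\ref{prop:prop} applies for every $a$, with $N=\cF_{01}(a,\cdot)$. So \eqref{eq:F01} gives $2\pa_u\cF_{01}=n$. Now take $a=0$ in \eqref{eq:F0}. The second and the last term tend to zero as $u\to+\infty$, and we obtain the second condition in \eqref{eq:matchF}.

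\emph{Sufficiency.} Assume \eqref{eq:matchF}. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,-2]$ and $\eta=1$ on $[-1,\infty)$. For $a\le0$ put
\[
F^a=\eta(t-\langle x\rangle-a)\,F,\qquad \phi^a=E_+*F^a .
\]
Then $F^a=F$ for $u\ge a$, and $F^a$ and $\phi^a$ are smooth and vanish for $u\le a-2$. Each $\pa_t^jF^a$ satisfies \eqref{eq:H}, with $\pa_u^j(\eta(u-a)n)$ in place of $n$.

Apply Proposition~\ref{prop:prop} to each $\pa_t^j\phi^a$, starting from the cone $u=a-3$. We find that $\phi^a$ has radiation fields $(\cF_{01}^a,\cF_0^a)$, and that the convergence in \eqref{eq:rad} is locally uniform together with all $u$-derivatives. So these fields are smooth. By the part already proved, they satisfy \eqref{eq:matchF} for the source $F^a$, and $\cR[F^a]=\cR[F]$.

It follows that $N=\cF_{01}-\cF_{01}^a$ is independent of $u$ for $u\ge a$. It also follows that $G=\cF_0-\cF_0^a-\cL N$ tends to zero as $u\to+\infty$. By Lemma~\ref{lem:W},
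\[
\phi^a+\cW[G-N\ln\ju]
\]
solves \eqref{eq:wave} in $\{u>a\}$ and has the prescribed radiation fields there. By Lemma~\ref{lem:unique}, the solutions obtained for different $a$ agree on their common domain. Letting $a\to-\infty$ we obtain a solution on $\R^{3+1}$. \qed

\subsection{Quadratic sources: proof of Theorem~\ref{thm:n}.}
The source $F=\chi n/r^2$ satisfies \eqref{eq:H}. By Theorem~\ref{thm:F} we may assume that $2\pa_u\cF_{01}=n$. For $a=0$ the second term in \eqref{eq:rep} is
\[
J_\ell=\int_0^u\pa_{u'}(\cF_{01})_\ell(u')\,K_\ell(u')\,\ud u',\qquad
K_\ell(u')=\int_{I(u')}\chi\Big(\frac{\langle u'\rangle}\rho\Big)P_\ell\big(z(u',\rho)\big)\frac{\ud\rho}\rho .
\]
We claim that, uniformly in $r$,
\begin{equation}\label{eq:K}
|\pa_{u'}K_\ell(u')|\les(1+\ell)^2/u\qquad(0\le u'\le u).
\end{equation}
On the support of the integrand $2\rho\ge u-u'$ and $\rho\ge2u'$, and hence
\begin{equation}\label{eq:rho}
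\rho\ge 2u/5 .
\end{equation}
So the terms in $\pa_{u'}K_\ell$ that come from the endpoints and from $\chi$ are $O(1/u)$. For the remaining term note that on $I(u')$
\[
0\le\pa_{u'}z=\frac{t-u'-\rho}{r\rho}\le\frac1\rho+\frac1r .
\]
Since $I(u')$ has length $r$, the integral of $\rho^{-2}+(r\rho)^{-1}$ over the part of $I(u')$ where \eqref{eq:rho} holds is $O(1/u)$. This proves \eqref{eq:K}.

For $u\ge8$ the cutoff in $K_\ell(0)$ equals $1$, so $K_\ell(0)N_\ell=r\Psi[N]_\ell$ for every $N$. We integrate by parts, using the primitive $\cF_{01}(u')-\cF_{01}(u)$, and obtain
\begin{equation}\label{eq:J}
\big\|J-r\Psi[\cF_{01}(u)-\cF_{01}(0)]\big\|_k\les\frac1u\int_0^u\|\cF_{01}(u)-\cF_{01}(u')\|_{k+2}\,\ud u' .
\end{equation}
The right hand side does not depend on $r$. It tends to zero as $u\to+\infty$, because $\cF_{01}$ converges.

Let first $r\to\infty$ and then $u\to+\infty$ in \eqref{eq:J}. By \eqref{eq:Psiexp} and the proof of Proposition~\ref{prop:prop}, we get $\cR[F]\to\cL[N_{01}-\cF_{01}(0)]$. Thus \eqref{eq:matchF} is equivalent to \eqref{eq:match}.

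Finally, \eqref{eq:interior} follows from \eqref{eq:rep}, \eqref{eq:J} and the last assertion of Proposition~\ref{prop:prop}. It implies the statement about rays, because $\|r\Psi[N]\|_k\le\ln(v/u)\|N\|_k$. \qed

\subsection{Cubic sources: proof of Corollary~\ref{cor:m}.}
Now \eqref{eq:H} holds with $n=0$. By \eqref{eq:Ra} and \eqref{eq:rho},
\[
\|\cR[F](u)\|_k\les \frac1u\int_0^u\|m(u')\|_k\,\ud u'\longrightarrow0 .
\]
The criterion and uniqueness follow from Theorem~\ref{thm:F}. The formula for $m=0$ follows from Lemma~\ref{lem:W} with $G=\cF_0-\cL N$, since $\cW$ annihilates functions of $\omega$ alone. \qed

\section{Asymptotic solutions for semilinear systems}\label{sec:approx}

Let $V$ be admissible. In this section we construct a function on $\{t\ge1\}$ that satisfies \eqref{eq:scatter} and solves \eqref{eq:system} up to a rapidly decreasing error. We write $b=b_\omega$ and
\[
\cE(\Phi)=\Box\Phi+B(\pa\Phi,\pa\Phi),\qquad A=\frac{\chi}{r}\,V\otimes\hat\omega .
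\]
Functions of $s$ are evaluated at $s=\ln r$, and $\pa_s=r\pa_r$ is taken at fixed $(u,\omega)$.

\subsection{Vector fields and linear estimates.}
In the coordinates $(u,r,\omega)$, with $\nabla^\omega$ the gradient on $\Sp$,
\[
\pa_t=\pa_u,\quad \pa_i=\omega_i(\pa_r-\pa_u)+\tfrac1r\nabla_i^\omega,\quad S=u\pa_u+r\pa_r,\quad \Omega_{0i}=\omega_i(t\pa_r-u\pa_u)+\tfrac tr\nabla_i^\omega .
\]
Conversely $v\pa_r=S+\omega^i\Omega_{0i}$ and $u\pa_u=S-r\pa_r$. In $\cD$ we may therefore replace the fields $Z$ by $\pa_s$, $\ju\pa_u$ and $\Omega_{ij}$ in the definition of $\cO$. In particular $\chi=\cO(1)$. By (A1) and \eqref{eq:asym}, $V=\cO(\ju^{-1})$ in $\cD$, and so $A=\cO(v^{-1}\ju^{-1})$. On the support of $1-\chi$ we have $\ju\sim v$.

Recall the standard inequality $\ju|\pa f|\les\sum|Zf|$. Together with the formulas above and \eqref{eq:box}, it shows that $f=\cO(g)$ implies
\begin{align}
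\pa f&=\cO(g/\ju),\qquad \pa f=\chi\,\pa_tf\otimes\hat\omega+\cO(g/v),\label{eq:grad}\\
-r^2\Box f&=2\pa_s(r\pa_tf)+\cO(g)\quad\text{in }\cD.\label{eq:boxD}
\end{align}
In $\cD$ the factor $\chi$ in \eqref{eq:grad} may be omitted. It follows that if $A'=A+\cO(v^{-2})$ and $w=\cO(v^{-c})$, then
\begin{equation}\label{eq:lin}
B(A',\pa w)=\frac{\chi}{r^2}\,b(V,r\pa_tw)+\cO(v^{-2-c}\ju^{-1}).
\end{equation}

Let $E_-$ be the backward fundamental solution of $-\Box$, and let $u_\pm=\max(\pm u,0)$. The next two lemmas are proved in Appendix~\ref{app}. They hold on any region $\{t\ge T\}$ with $T\ge1$.

\begin{lemma}\label{lem:back}
If $f=\cO(v^{-2-c}\ju^{-1})$ with $c\ge1$, then $E_-*f=\cO(v^{-1-c})$. If $f=\cO(v^{-3}\langle u_+\rangle^{-1})$, then $E_-*f=\cO(v^{-2}\langle u_-\rangle)$.
\end{lemma}

\begin{lemma}\label{lem:free}
If $\pa_uG=V_0\in\cS$, then $\cW[G]=\cO(v^{-1})$, and $r\pa_t\cW[G]=V_0+\cO(v^{-1})$ in $\cD$.
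\end{lemma}

We also need to integrate the linearised asymptotic system from infinity.

\begin{lemma}\label{lem:transport}
Let $c\ge1$ and $j\in\{0,1\}$, and let $h=\cO(r^{-c}\ju^{-j})$ in $\cD\cap\{t\ge T\}$. Then
\[
\pa_sW=b(V,W)+h
\]
has exactly one solution $W=\cO(r^{-1})$ there, and this solution is $\cO(r^{-c}\ju^{-j})$. The same holds for $\pa_sW=h$, with uniqueness among all solutions that tend to zero as $r\to\infty$.
\end{lemma}

\begin{proof}
The region is preserved when $r$ increases at fixed $(u,\omega)$. Uniqueness follows from (A2) by letting $s'\to\infty$, because $\lambda<1$.

Let $W^R$ be the solution on $r\le R$ that vanishes at $r=R$. By Duhamel's formula and (A2), for small $\epsilon$ and uniformly in $R$,
\[
|W^R|\les\ju^{-j}\int_s^\infty e^{\epsilon s'+\lambda(s'-s)}e^{(\epsilon-c)s'}\,\ud s'\les r^{-c+2\epsilon}\ju^{-j}.
\]
The fields $\ju\pa_u$ and $\Omega_{ij}$ commute with $\pa_s$. Applied to $W^R$, they give solutions of the same equation that vanish at $r=R$. By induction, and since $V=\cO(1)$, the new inhomogeneous terms obey the same bounds as $h$. The $s$-derivatives are read off from the equation. Now let $R\to\infty$. For $\pa_sW=h$ the argument is the same with $b=0$.
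\end{proof}

\subsection{The leading order.}

\begin{prop}\label{prop:lead}
Put $n=b(V,V)$. There is a function $\Phi_0$ on $\{t\ge1\}$ that satisfies \eqref{eq:scatter}, such that
\begin{equation}\label{eq:lead}
-\Box\Phi_0=\chi\,\frac{n}{r^2},\qquad \pa\Phi_0=A+\cO(v^{-2}),\qquad \cE(\Phi_0)=\cO(v^{-3}\ju^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Let $V_0=V|_{s=0}\in\cS$, and choose $G$ with $\pa_uG=V_0$. Although $V$ need not be integrable in $u$, the function $n$ is, and we can define
\[
H(s,u,\omega)=-\frac12\int_u^\infty\!\!\int_0^sn(s',u',\omega)\,\ud s'\,\ud u' .
\]
Then $\pa_uH=V-V_0$ and $2\pa_s\pa_uH=n$. By (A1), $H=\cO(\langle u_+\rangle^{-1})$ in $\cD$.

Put $f=\chi H/r=\cO(v^{-1}\langle u_+\rangle^{-1})$. Derivatives of $\chi$ are supported where $\ju\sim v$. So \eqref{eq:boxD} gives
\[
e=\chi\,\frac n{r^2}+\Box f=\cO(v^{-3}\langle u_+\rangle^{-1}),\qquad r\pa_tf=V-V_0+\cO(v^{-1})\quad\text{in }\cD .
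\]
By Lemma~\ref{lem:back} and \eqref{eq:grad}, $E_-*e=\cO(v^{-1})$ and $\pa(E_-*e)=\cO(v^{-2})$. Define
\[
\Phi_0=\cW[G]+f+E_-*e .
\]
Then $-\Box\Phi_0=\chi n/r^2$, and $\Phi_0$ satisfies \eqref{eq:scatter} by Lemma~\ref{lem:free}. Now \eqref{eq:grad} gives $\pa\Phi_0=A+\cO(v^{-2})$. Hence $B(\pa\Phi_0,\pa\Phi_0)=\chi^2n/r^2+\cO(v^{-3}\ju^{-1})$. Since $(\chi-\chi^2)n/r^2=\cO(v^{-4})$, the last statement follows.
\end{proof}

The term $\cW[G]$ carries the $1/u$ tail of $V$, and with it the homogeneous behaviour in the interior.

\subsection{Higher orders.}
Fix a smooth function $\theta$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$, and put $\theta_R=\theta((t^2+r^2)/R^2)$. On $\{t\ge1\}$ each $Z^I\theta_R$ is bounded uniformly in $R\ge1$.

\begin{prop}\label{prop:inf}
There is a function $\Phi_\infty=\Phi_0+\cO(v^{-2})$ on $\{t\ge1\}$ with $\cE(\Phi_\infty)=\cO(v^{-k})$ for every $k$.
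\end{prop}

\begin{proof}
Suppose that $\Phi_k=\Phi_0+\cO(v^{-2})$ and $e_k=\cE(\Phi_k)=\cO(v^{-3-k}\ju^{-1})$. This holds for $k=0$. By Lemma~\ref{lem:transport} we can solve
\[
2\pa_sW=2b(V,W)+r^2e_k\quad\text{in }\cD,\qquad W=\cO(r^{-1-k}\ju^{-1}).
\]
Put
\[
w_k=E_-*\Big(e_k+\frac{2\chi}{r^2}\,b(V,W)\Big).
\]
By Lemma~\ref{lem:back}, $w_k=\cO(v^{-2-k})$. By \eqref{eq:boxD}, and since $(1-\chi)b(V,W)=\cO(v^{-3-k})$, we have $\pa_s(r\pa_tw_k-W)=\cO(v^{-2-k})$ in $\cD$. Lemma~\ref{lem:transport} then gives $r\pa_tw_k-W=\cO(v^{-2-k})$.

Let $\Phi_{k+1}=\Phi_k+w_k$. Using \eqref{eq:lin} with $A'=\pa\Phi_k+\frac12\pa w_k$ we obtain
\begin{align*}
e_{k+1}&=e_k+\Box w_k+2B(A',\pa w_k)\\
&=\frac{2\chi}{r^2}\,b(V,r\pa_tw_k-W)+\cO(v^{-4-k}\ju^{-1})=\cO(v^{-4-k}\ju^{-1}).
\end{align*}
This completes the induction.

Choose $R_k\to\infty$ so fast that $|Z^I((1-\theta_{R_k})w_k)|\le2^{-k}v^{-1-k}$ for $|I|\le k$. Put
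\[
\Phi_\infty=\Phi_0+\sum_{k\ge0}(1-\theta_{R_k})w_k .
\]
Then $\Phi_\infty-\Phi_k=\cO(v^{-2-k})$ for every $k$, and hence $\cE(\Phi_\infty)=\cO(v^{-2-k})$ for every $k$.
\end{proof}

\section{Estimate of the remainder}\label{sec:rem}

\subsection{The energy estimate from infinity.}
Put $\tau=t+r/2$, so that $v/2\le\tau\le v$.

\begin{lemma}\label{lem:energy}
Given $C_0$, there are constants $M_*$ and $C$ with the following property. Let $t_0\ge1$, and let $|A'-A|\le C_0v^{-3/2}$ on $\{t\ge t_0\}$. Suppose that $w$ is smooth, that $\pa w$ decreases faster than any power of $v$, and that
\[
-\Box w=2B(A',\pa w)+f\qquad(t\ge t_0).
\]
Then for all $M\ge M_*$,
\[
\|\tau^M\pa w(t_0)\|_{L^2(\R^3)}\le C\sup_{t\ge t_0}\|\tau^{M+2}f(t)\|_{L^2(\R^3)} .
\]
\end{lemma}

\begin{proof}
Let $p_i=\tau^{2M+2\kappa_i}e^{\arctan u}$, with $\kappa_i$ as in (A3), and write $|f|_*^2=\sum_ip_i|f^i|^2$. Put $\bar\pa w=\pa w-\pa_tw\otimes\hat\omega=(0,\nabla w+\omega\,\pa_tw)$. For each component, dropping the index and using the coordinates $(t,x)$,
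\[
-2p\,\pa_tw\,\Box w=\pa_t(p|\pa w|^2)-2\operatorname{div}(p\,\pa_tw\nabla w)-\big(\pa_tp\,|\pa w|^2-2\pa_tw\,\nabla p\cdot\nabla w\big).
\]
Since $\pa_t\tau=1$ and $|\nabla\tau|=1/2$, the last bracket is at least $p\,(M\tau^{-1}|\pa w|^2+\ju^{-2}|\bar\pa w|^2)$. Integrating over $t\ge t_0$ gives
\begin{equation}\label{eq:energy}
\int_{t=t_0}|\pa w|_*^2\,\ud x+\iint\Big(\frac M\tau|\pa w|_*^2+\frac{|\bar\pa w|_*^2}{\ju^2}\Big)\ud x\,\ud t\le2\iint|\pa w|_*|\Box w|_*\,\ud x\,\ud t .
\end{equation}

We split
\[
B(A',\pa w)=\frac\chi r\,b(V,\pa_tw)+B(A,\bar\pa w)+B(A'-A,\pa w).
\]
We have $(p_i/p_j)^{1/2}=\tau^{\kappa_i-\kappa_j}$, and $\tau\sim r$ in $\cD$. So by (A3) the first term has norm $|\cdot|_*$ at most $C\tau^{-1}|\pa w|_*$. For the other two terms we use $(p_i/p_j)^{1/2}\le\tau^{1/4}$, $|A|\les v^{-3/4}\ju^{-1}$ and the hypothesis on $A'$. Altogether
\[
|\Box w|_*\le|f|_*+C_1\tau^{-1}|\pa w|_*+C_1\tau^{-1/2}\ju^{-1}|\bar\pa w|_*,
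\]
with $C_1$ independent of $M$ and $t_0$. Hence
\[
2|\pa w|_*|\Box w|_*\le\tau|f|_*^2+(1+C_1)^2\tau^{-1}|\pa w|_*^2+\ju^{-2}|\bar\pa w|_*^2 .
\]
For $M\ge M_*=(1+C_1)^2$ the last two terms are absorbed in \eqref{eq:energy}. The lemma follows, because $\tau|f|_*^2\les t^{-5/2}\tau^{2M+4}|f|^2$.
\end{proof}

\subsection{Existence in Theorem~\ref{thm:semi}.}
Put $e=\cE(\Phi_\infty)$. The function $\Phi_\infty+w$ solves \eqref{eq:system} if and only if
\[
-\Box w=2B\big(\pa\Phi_\infty+\tfrac12\pa w,\pa w\big)+e .
\]
Replace $e$ by $\theta_Re$, and let $w=w^R$ be the solution that vanishes for large $t$, solved backwards in time. It has compact support in $x$. By the local theory for semilinear wave equations, it can be continued within $\{t\ge1\}$ as long as $\pa w$ stays bounded.

Suppose that on $\{t\ge t_0\}$
\begin{equation}\label{eq:boot}
|\pa\pa^\alpha w|\le\tau^{-2}\qquad(|\alpha|\le2).
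\end{equation}
We claim that then, for all space-time multi-indices $\alpha$ and all $M$,
\begin{equation}\label{eq:all}
\sup_{t\ge t_0}\|\tau^M\pa\pa^\alpha w(t)\|_{L^2}\le C_{\alpha,M},
\end{equation}
with constants independent of $R$ and $t_0$.

By \eqref{eq:lead} and \eqref{eq:boot}, both $A'=\pa\Phi_\infty+\frac12\pa w$ and $A'=\pa\Phi_\infty+\pa w$ satisfy the hypothesis of Lemma~\ref{lem:energy}, with a fixed $C_0$. This gives \eqref{eq:all} for $\alpha=0$. For $|\alpha|=j\ge1$,
\[
-\Box\pa^\alpha w=2B(\pa\Phi_\infty+\pa w,\pa\pa^\alpha w)+f_\alpha .
\]
Here $f_\alpha$ is a linear combination of $\pa^\alpha(\theta_Re)$, of terms $B(\pa\pa^{\alpha-\beta}\Phi_\infty,\pa\pa^\beta w)$ with $|\beta|<j$, and of terms $B(\pa\pa^{\alpha-\beta}w,\pa\pa^\beta w)$ with $0<|\beta|<j$.

All derivatives of $\Phi_\infty$ are bounded. In a term of the last type, one of the two multi-indices has length at most $j/2$. The corresponding factor is bounded, by \eqref{eq:boot} if $j\le5$, and by Sobolev's inequality and the induction hypothesis if $j\ge6$. So $f_\alpha$ is bounded in every weighted $L^2$ norm by the induction hypothesis. Lemma~\ref{lem:energy} now gives \eqref{eq:all} at order $j$.

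By \eqref{eq:all} and Sobolev's inequality on unit balls, $|\pa\pa^\alpha w|\le C_2\tau^{-3}$ for $|\alpha|\le2$, with $C_2$ independent of $R$ and $t_0$. This improves \eqref{eq:boot} for $t\ge T=\max(1,2C_2)$. By continuity, $w^R$ exists and satisfies \eqref{eq:all} on $\{t\ge T\}$. The function $w^R$ itself is estimated by integrating $\pa_tw^R$ from $t=\infty$.

A subsequence of $w^R$ therefore converges locally smoothly, as $R\to\infty$, to a function $w$ that decreases rapidly together with all its derivatives. Then $\Phi=\Phi_\infty+w$ solves \eqref{eq:system} and satisfies \eqref{eq:scatter}. We record that
\begin{equation}\label{eq:close}
\Phi=\Phi_0+\cO(v^{-2}).
\end{equation}

\subsection{Uniqueness in Theorem~\ref{thm:semi}.}
Let $\Phi$ and $\tilde\Phi$ be two solutions on $\{t\ge T\}$ that satisfy \eqref{eq:scatter}. Their difference $w$ solves
\[
-\Box w=2B(A',\pa w),\qquad A'=\tfrac12\pa(\Phi+\tilde\Phi)=A+\cO(v^{-2}).
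\]
We show by induction that for every integer $c\ge1$,
\begin{equation}\label{eq:ind}
w=\cO(v^{-c}),\qquad \pa w=\cO(v^{-1-c}).
\end{equation}
For $c=1$ this follows from \eqref{eq:scatter} and \eqref{eq:grad}.

Assume \eqref{eq:ind}. Then $\Box w=\cO(v^{-2-c}\ju^{-1})$, so $\tilde w=E_-*(-\Box w)=\cO(v^{-1-c})$ by Lemma~\ref{lem:back}. The function $w-\tilde w$ solves the homogeneous equation, and its energy is $O(t^{-1+\epsilon})$. So the energy is zero, and $w-\tilde w$ is constant. As it tends to zero, $w=\tilde w=\cO(v^{-1-c})$.

By \eqref{eq:grad}, \eqref{eq:boxD} and \eqref{eq:lin}, the function $W=r\pa_tw=\cO(v^{-c}\ju^{-1})$ now satisfies
\[
\pa_sW=b(V,W)+\cO(v^{-1-c})\quad\text{in }\cD .
\]
Lemma~\ref{lem:transport} gives $W=\cO(v^{-1-c})$, and then \eqref{eq:grad} gives $\pa w=\cO(v^{-2-c})$. This proves \eqref{eq:ind} for all $c$. Lemma~\ref{lem:energy} with $f=0$ yields $\pa w=0$, and so $w=0$. \qed

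\section{Matching for systems satisfying the weak null condition}\label{sec:tri}

\subsection{Triangular systems: proof of Theorem~\ref{thm:tri}(i).}
Let $\Theta(s,X)$ be the flow of \eqref{eq:asym}; it also depends on $\omega$. Solving for one component after the other shows that $\Theta$ is a polynomial in $(s,X,\omega)$, and $\Theta(s,0)=0$.

Let $V_0\in\cS$ and $V=\Theta(s,V_0)$. Then (A1) holds, and $|V|$ is bounded by a polynomial in $s$. The propagator of the linearised system is $D_X\Theta(s-s',V(s'))$, so (A2) holds with $\lambda=0$. Since $b^i(V,\mathbf e_j)=0$ for $j\ge i$, (A3) holds with $\kappa_i=(d-i)/4d$. Thus Theorem~\ref{thm:semi} defines the map $V_0\mapsto\Phi$. It is injective, because \eqref{eq:scatter} implies $V_0=\lim_{r\to\infty}\Theta(-s,r\pa_t\Phi)$.

For surjectivity, let $\Phi=\cO(v^{-1})$ be any solution on $\{t\ge T\}$, and put $\tilde V=r\pa_t\Phi$. By \eqref{eq:grad} and \eqref{eq:boxD}, we have in $\cD$
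\[
\tilde V=\cO(\ju^{-1}),\qquad 2\pa_s\tilde V=b(\tilde V,\tilde V)+\cO(v^{-1}).
\]
Hence $X=\Theta(-s,\tilde V)=\cO(\ju^{-1})$ satisfies
\[
\pa_sX=D_X\Theta(-s,\tilde V)\big(\pa_s\tilde V-\tfrac12b(\tilde V,\tilde V)\big)=\cO(r^{-1}).
\]
By Lemma~\ref{lem:transport}, $X=V_0(u,\omega)+\cO(r^{-1})$ for a smooth function $V_0$. Evaluating this identity and its derivatives at $r=2T\ju$ shows that $V_0\in\cS$. Finally $\tilde V=\Theta(s,X)=\Theta(s,V_0)+\cO(v^{-1})$, which is \eqref{eq:scatter}. By uniqueness, $\Phi$ is the image of $V_0$. \qed

\begin{remark}\label{rem:small}
Replace $V_0$ by $\varepsilon V_0$ with $0<\varepsilon\le1$. Then (A2) and (A3) hold uniformly, and the $R_k$ can be chosen independently of $\varepsilon$. The bounds for $\Phi_0$, $w_k$, $\cE(\Phi_\infty)$ and $w$ all gain a factor $\varepsilon$, and so does $C_2$. For small $\varepsilon$ we may therefore take $T=1$.
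\end{remark}

\subsection{Systems with two steps: proof of Theorem~\ref{thm:tri}(ii).}
For $V_0\in\cS$ we now have $V=V_0+sn/2$. Here $n=b(V,V)=b(V_0,V_0)$ is independent of $s$, has no $\psi$-components, and is $O(\ju^{-2+\epsilon})$ with all angular derivatives.

By \eqref{eq:lead}, $\Phi_0$ solves the linear equation \eqref{eq:n} with this $n$. We extend it to a solution of \eqref{eq:n} on $\R^{3+1}$ by solving the Cauchy problem. By \eqref{eq:close}, $\Phi$ has given radiation fields if and only if $\Phi_0$ has them. Integrating \eqref{eq:scatter} in $t$ gives, for all $u$ and $h$, as $r\to\infty$,
\begin{equation}\label{eq:diff}
r\Phi_0(u+h+r,r\omega)-r\Phi_0(u+r,r\omega)=\int_u^{u+h}V(\ln r,u',\omega)\,\ud u'+o(1).
\end{equation}
Put $U=\cF_{01}\ln(2r/\ju)+\cF_0$, so that
\[
\pa_uU=\cV+\pa_u\cF_{01}\Big(s+\ln\frac2{\ju}\Big).
\]

\emph{Necessity and uniqueness.} Let $\Phi=\cO(v^{-1})$ be a solution with the radiation fields $(\cF_{01},\cF_0)$. By part (i) it comes from some $V_0\in\cS$. By \eqref{eq:diff}, $\int_u^{u+h}(V-\pa_uU)\,\ud u'\to0$ as $s\to\infty$. This integral is affine in $s$, so it vanishes, and $V=\pa_uU$. This determines $V_0$, and hence $\Phi$.

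Comparing the coefficients of $s$ gives $2\pa_u\cF_{01}=n$. So $V$ and $\cV$ have the same $\psi$-components, and $n=b(\cV,\cV)$. Theorem~\ref{thm:n}, applied to the components of $\Phi_0$, gives the second condition in \eqref{eq:match}.

\emph{Sufficiency.} Assume \eqref{eq:match} with $n=b(\cV,\cV)$. Then $\pa_u\cF_{01}$ has no $\psi$-components. So $V=\pa_uU$ solves \eqref{eq:asym} with $b(V,V)=n$, and $V|_{s=0}\in\cS$. Let $\Phi$ and $\Phi_0$ correspond to $V$. Let $\phi$ be the solution of \eqref{eq:n} with the radiation fields $(\cF_{01},\cF_0)$, given by Theorem~\ref{thm:n}.

The function $\phi$ also satisfies \eqref{eq:diff}. Thus $w=\phi-\Phi_0$ solves $\Box w=0$, and $w(t+h,x)-w(t,x)$ has vanishing radiation fields for every $h$. By Lemma~\ref{lem:unique}, $w$ is independent of $t$, and hence harmonic. Evaluating it on the cone $t=r$ shows that it tends to zero as $r\to\infty$, uniformly in $\omega$. So $w=0$ by the maximum principle. Therefore $\Phi_0$, and with it $\Phi$, has the prescribed radiation fields. \qed

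\appendix
\section{Pointwise estimates for the linear equation}\label{app}

For $t\ge1$ and $0<\epsilon<1$ we have
\begin{equation}\label{eq:elem}
\frac1r\int_u^v\langle u'\rangle^{-1+\epsilon}\,\ud u'\les v^{-1+\epsilon}.
\end{equation}
Indeed, if $r\ge v/4$ we extend the integral to $[-v,v]$. Otherwise $u\ge v/2$, and the interval has length $2r$.

\subsection{The radial estimates: proof of Lemma~\ref{lem:back}.}
We use the positivity of the fundamental solution, as in \cite{J79} and \cite[Appendix~A.3]{LS25}. Suppose that $|f|\le\bar f(u,v)$. Then $|E_-*f|\le E_-*\bar f$, and the formula for radial solutions gives
\[
|E_-*f|\le\frac1{4r}\int_v^\infty\!\!\int_u^v\frac{v'-u'}2\,\bar f(u',v')\,\ud u'\,\ud v'
\le\frac1{4r}\int_v^\infty\!\!\int_u^v v'\,\bar f(u',v')\,\ud u'\,\ud v' .
\]
For $\bar f=v^{-2-c+\epsilon}\ju^{-1}$ the right hand side is $O(v^{-1-c+2\epsilon})$, by \eqref{eq:elem}.

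For $\bar f=v^{-3+\epsilon}\langle u_+\rangle^{-1}$, the part $u'\geq0$ is estimated in the same way. The part $u'<0$ occurs only if $u<0$, in which case $r\ge v/2$. It contributes $O(v^{-2+\epsilon}u_-)$.

The same bounds hold for the derivatives, because $Z(E_-*f)=E_-*Zf$ for $Z\ne S$, and $S(E_-*f)=E_-*(S+2)f$. These identities are clear for $\theta_Rf$, and they pass to the limit $R\to\infty$ by dominated convergence. \qed

\subsection{Superpositions of plane waves: proof of Lemma~\ref{lem:free}.}
For $g\in\cS$ put $\Pi[g]=\int_{\Sp}g(t-x\cdot\sigma,\sigma)\,\ud S(\sigma)$, so that $\cW[G]=-\Pi[V_0]/2\pi$. By \eqref{eq:elem}, $|\Pi[g]|\les v^{-1+\epsilon}$. Moreover
\begin{gather*}
\pa_t\Pi[g]=\Pi[\pa_ug],\qquad \pa_i\Pi[g]=-\Pi[\sigma_i\pa_ug],\qquad S\,\Pi[g]=\Pi[u\pa_ug],\\
\Omega_{ij}\Pi[g]=\Pi[\Omega_{ij}g],\qquad \Omega_{0i}\Pi[g]=\Pi\big[(\nabla^\sigma_i-2\sigma_i-\sigma_iu\pa_u)g\big].
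\end{gather*}
For the last identity we write
\[
x_i-t\sigma_i=\big(x_i-(x\cdot\sigma)\sigma_i\big)-\sigma_i(t-x\cdot\sigma)
\]
and use $\int_{\Sp}\nabla_i^\sigma h\,\ud S=2\int_{\Sp}\sigma_ih\,\ud S$. All the operators on the right preserve $\cS$, so $\cW[G]=\cO(v^{-1})$.

By \eqref{eq:boxD}, $\pa_s(r\pa_t\cW[G]-V_0)=\cO(v^{-1})$ in $\cD$. By Lemma~\ref{lem:W}, $r\pa_t\cW[G]=r\cW[V_0]$ tends to $V_0$ as $r\to\infty$. The claim now follows from the last statement of Lemma~\ref{lem:transport}. \qed

\end{document}
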